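\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\title[Cotlar's theorem along the primes]
{A short proof of Cotlar's ergodic theorem \\ along the prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mirek and Trojan on the ergodic Hilbert transform along
the primes, in the full range $1<r<\infty$. It deduces the result from the classical unweighted
theory and Davenport's estimate for the M\"obius function.
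\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be an invertible measure preserving transformation of a $\sigma$-finite measure space
$(X,\mathcal{B},\nu)$. Cotlar's theorem \cite{cot} states that for $f\in L^r(\nu)$,
$1\le r<\infty$, the limit
\begin{equation}
	\label{eq:cotlar}
	H_S f(x)=\lim_{N\to\infty}\sum_{1\le\abs{n}\le N}\frac{f(S^nx)}{n}
\end{equation}
exists almost everywhere. Mirek and Trojan \cite{MT} found its analogue for the set $\PP$ of
primes. We give a new proof of their two main theorems. Write $\PP_N=\PP\cap[1,N]$.

\begin{theorem}
	\label{thm:1}
	If $1<r<\infty$ and $f\in L^r(\nu)$, then the sums
	$$
	\mathcal{H}_Nf(x)=\sum_{p\in\pm\PP_N}\frac{f(S^px)}{p}\log\abs{p}
	$$
	converge as $N\to\infty$ for $\nu$-almost every $x\in X$.
\end{theorem}

The second theorem concerns the integers. Let $K\in C^1(\RR\setminus\{0\})$ be a complex-valued
kernel such that
\begin{equation}
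	\label{eq:K}
	\abs{t}\abs{K(t)}+t^2\abs{K'(t)}\le1\quad(\abs{t}\ge1),
	\qquad
	\bigg\lvert\int_{1\le\abs{t}\le\lambda}K(t)\,dt\bigg\rvert\le1\quad(\lambda\ge1),
\end{equation}
and for $f:\ZZ\to\CC$ put
$$
T_Nf(x)=\sum_{p\in\pm\PP_N}f(x-p)K(p)\log\abs{p}.
$$

\begin{theorem}
	\label{thm:2}
	For each $1<r<\infty$ there is $C_r>0$ such that for all $f\in\ell^r(\ZZ)$
	$$
	\big\lVert\sup_{N\in\NN}\abs{T_Nf}\big\rVert_{\ell^r}\le C_r\norm{f}_{\ell^r}.
	$$
	At every $x\in\ZZ$ the sequence $T_Nf(x)$ converges to
	$Tf(x)=\sum_{p\in\pm\PP}f(x-p)K(p)\log\abs{p}$, and $T$ is bounded on $\ell^r(\ZZ)$.
\end{theorem}

The proof in \cite{MT} follows the method of Bourgain \cite{Bou0,Bou} and Wierdl \cite{wrl}.
The multiplier of $T_N$ is approximated by pieces localized near rational numbers, and these are
compared with operators on $\RR$ by sampling. The maximal theorem for averages along the primes
handles the non-lacunary truncations, and a separate oscillation inequality gives convergence.
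Mirek, Trojan and Zorin-Kranich \cite{MTZ} streamlined this argument and obtained variational
estimates. For extensions see \cite{Tr,MS,FKMS}, and for a recent simplification of the sampling
step in the case of averages see \cite{HW}. As far as we know, all earlier proofs go through an
approximation near the rationals.

We use instead an exact identity for the von Mangoldt function,
$\Lambda(n)=-\sum_{d\mid n}\mu(d)\log d$. Apart from the contribution of higher prime powers, it
writes $T_N$ as a combination of \emph{unweighted} singular integrals along the subgroups $d\ZZ$,
with coefficients $-\mu(d)\log d/d$. We group the $d$ dyadically and show that the maximal
functions of the groups have summable norms. The main step is Proposition \ref{prop:long}, where
the cancellation in $\mu$ is brought out by an approximate commutation relation. Theorem
\ref{thm:1} then follows from \eqref{eq:cotlar} for the powers $S^d$. No approximating
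multipliers, sampling lemmas, or oscillation or variational inequalities are needed. The maximal
theorem for prime averages is not used either; it is a consequence (see Appendix \ref{apx:1}).

Besides interpolation, we quote three results: Cotlar's theorem \eqref{eq:cotlar}, the maximal
inequality \eqref{eq:CZ} for singular integrals on $\RR$, and Davenport's bound \eqref{eq:dav}
for a scalar exponential sum. Davenport's bound is proved by combining the Siegel--Walfisz theorem
on the major arcs with Vinogradov's method on the minor arcs. The arithmetic input therefore has
the same depth as in \cite{MT}, and the simplification lies in the analysis.

The closest precedent we know for this approach is the work of Cuny and Weber \cite{CW}. In their
Section 3 they treat ergodic averages weighted by a Dirichlet convolution by passing to the powers
$S^d$. They assume that the coefficients are absolutely summable, which fails here. In their
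Section 2 they combine Davenport's bound with interpolation to study the weight $\mu$ itself.
The use of the above identity together with the cancellation in $\mu$ is classical in additive
number theory (see \cite[Chapter 19]{IK} and \cite{GT}). Interpolating a decaying $\ell^2$ bound
against a crude bound obtained along progressions is as in \cite{wrl,MT}; see also \cite{FKLMS}.
Finally, we use two standard devices: completion of sums, and the
Kolmogorov--Seliverstov--Plessner method of linearizing a supremum and composing with the adjoint.

We write $\NN=\{1,2,\ldots\}$ and $e(\theta)=e^{2\pi i\theta}$. Both $a\lesssim b$ and $a=O(b)$
mean $\abs{a}\le Cb$, where $C$ may depend only on the exponents called $r$ and $A$.

\section{Preliminaries}
\label{sec:2}
Let $\mu$ be the M\"obius function. Let $\Lambda(n)=\log p$ if $n=p^k$ with $p\in\PP$ and
$k\in\NN$, and $\Lambda(n)=0$ otherwise. M\"obius inversion of $\log n=\sum_{d\mid n}\Lambda(d)$
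gives
\begin{equation}
	\label{eq:Lambda}
	\Lambda(n)=\sum_{d\mid n}d\,c_d\quad(n\in\NN),
	\qquad\text{where}\quad c_d=-\frac{\mu(d)\log d}{d}.
\end{equation}
Note that $c_1=0$. The integers $d\ge2$ are partitioned into the blocks
$I_s=\ZZ\cap(2^{s-1},2^s]$, $s\in\NN$, and
\begin{equation}
	\label{eq:l1}
	\sum_{d\in I_s}\abs{c_d}\le s.
\end{equation}
Davenport's theorem (\cite{dav}, or \cite[Theorem 13.10]{IK}) says that for every $A>0$
\begin{equation}
	\label{eq:dav}
	\sup_{\theta\in\RR}\Big\lvert\sum_{1\le d\le y}\mu(d)e(d\theta)\Big\rvert
	\lesssim y(\log 2y)^{-A}\qquad(y\ge1).
\end{equation}

\begin{lemma}
	\label{lem:dav}
	Let $I\subseteq I_s$ be a set of consecutive integers, and let $g\in C^1([2^{s-1},2^s])$
	satisfy $\abs{g(t)}+t\abs{g'(t)}\le2$. Then for every $A>0$
	$$
	\sup_{\theta\in\RR}\Big\lvert\sum_{d\in I}c_d\,g(d)e(d\theta)\Big\rvert\lesssim s^{-A}.
	$$
\end{lemma}
\begin{proof}
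	By \eqref{eq:dav}, the sum of $\mu(d)e(d\theta)$ over any subinterval of $I_s$ is
	$O(2^ss^{-A-1})$. The supremum and the total variation of $g(t)t^{-1}\log t$ on
	$[2^{s-1},2^s]$ are $O(s2^{-s})$. Now sum by parts.
\end{proof}

From Calder\'on--Zygmund theory we need the following inequality (see \cite{riv} or
\cite[Section 5.4]{gra}, applied to $K\ind{\{\abs{t}\ge1\}}$). If $K$ satisfies \eqref{eq:K} and
$1<r<\infty$, then
\begin{equation}
	\label{eq:CZ}
	\bigg\lVert\sup_{N\in\NN}\Big\lvert\int_{1\le\abs{t}\le N}K(t)F(\cdot-t)\,dt\Big\rvert
	\bigg\rVert_{L^r(\RR)}\lesssim\norm{F}_{L^r(\RR)}.
\end{equation}
We use it in its familiar discrete form. For $d,N\in\NN$ let
$$
V_{d,N}f(x)=\sum_{1\le\abs{m}\le N/d}d\,K(dm)f(x-dm).
$$

\begin{lemma}
	\label{lem:CZ}
	For $1<r<\infty$ we have
	$\big\lVert\sup_N\abs{V_{d,N}f}\big\rVert_{\ell^r}\lesssim\norm{f}_{\ell^r}$, uniformly in $d$.
\end{lemma}
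\begin{proof}
	Let $F=f(n)$ on $[n-\frac12,n+\frac12)$. By \eqref{eq:K}, the integral in \eqref{eq:CZ} at any
	point of $[x-\frac12,x+\frac12)$ differs from $V_{1,N}f(x)$ by at most a constant times
	$$
	\sum_{n\ne0}\frac{\abs{f(x-n)}}{n^2}+\sup_{n\ne0}\frac{\abs{f(x-n)}}{\abs{n}}.
	$$
	Since $r>1$, this function of $x$ has $\ell^r$ norm $O(\norm{f}_{\ell^r})$, which settles the
	case $d=1$. For general $d$, the kernel $t\mapsto\frac d2K(dt)$ also satisfies \eqref{eq:K}.
	Apply the case just proved, with this kernel, on each residue class modulo $d$.
\end{proof}

\section{Maximal function on $\ZZ$}
\label{sec:3}
Let $\tau$ be the shift, $\tau f(x)=f(x-1)$. For $s,N\in\NN$ define
$$
B_{s,N}=\sum_{d\in I_s}c_dV_{d,N}=\sum_{1\le\abs{n}\le N}b_s(n)\tau^n,
\qquad\text{where}\quad
b_s(n)=K(n)\sum_{d\in I_s,\ d\mid n}d\,c_d.
$$
Let $\rho(n)=K(n)\log p$ if $\abs{n}=p^k$ with $p\in\PP$ and $k\ge2$, and $\rho(n)=0$ otherwise.
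By \eqref{eq:Lambda} and \eqref{eq:K},
\begin{equation}
	\label{eq:dec}
	T_N=\sum_{s\in\NN}B_{s,N}-\sum_{\abs{n}\le N}\rho(n)\tau^n,
	\qquad
	\norm{\rho}_{\ell^1}\le\sum_{p\in\PP}\frac{2\log p}{p(p-1)}<\infty.
\end{equation}
For each $N$ only finitely many of the $B_{s,N}$ are non-zero.

\subsection{$\ell^2$-theory}
In this subsection $\norm{\cdot}$ is the operator norm on $\ell^2(\ZZ)$, and a star denotes the
adjoint. By Plancherel's theorem, for a finitely supported sequence $a$,
\begin{equation}
	\label{eq:pl}
	\Big\lVert\sum_na(n)\tau^n\Big\rVert=\sup_{\theta\in\RR}\Big\lvert\sum_na(n)e(n\theta)\Big\rvert.
\end{equation}
Fix $s\in\NN$ and put $L=2^{8s}$. We treat $N\le L$ and $N>L$ separately. In the first range we
can afford to lose powers of $\log L$.

\begin{proposition}
	\label{prop:short}
	For every $A>0$
	$$
	\big\lVert\max_{N\le L}\abs{B_{s,N}f}\big\rVert_{\ell^2}\lesssim s^{-A}\norm{f}_{\ell^2}.
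	$$
\end{proposition}
\begin{proof}
	For integers $m\neq0$ the functions $g_m(t)=mtK(mt)$ satisfy the hypothesis of Lemma
	\ref{lem:dav}. Hence, uniformly in $\theta$,
	$$
	\sum_{1\le\abs{n}\le L}b_s(n)e(n\theta)
	=\sum_{1\le\abs{m}\le L}\frac1m\sum_{\substack{d\in I_s\\ d\le L/\abs{m}}}c_d\,g_m(d)e(dm\theta)
	=O(s^{-A}\log L).
	$$
	By \eqref{eq:pl}, each operator $G_\theta=\sum_{1\le\abs{n}\le L}b_s(n)e(n\theta)\tau^n$
	therefore has norm $O(s^{-A}\log L)$. Let $D_N(\theta)=\sum_{\abs{n}\le N}e(n\theta)$. For
	$N\le L$ we have
	$$
	\abs{B_{s,N}f(x)}=\bigg\lvert\int_{-1/2}^{1/2}D_N(\theta)G_\theta f(x)\,d\theta\bigg\rvert
	\le\int_{-1/2}^{1/2}\min\big\{3L,\abs{\theta}^{-1}\big\}\abs{G_\theta f(x)}\,d\theta.
	$$
	The right-hand side does not depend on $N$. By Minkowski's inequality its $\ell^2$ norm is
	$O\big(s^{-A}(\log L)^2\norm{f}_{\ell^2}\big)$. This suffices, since $\log L\lesssim s$ and
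	$A$ is arbitrary.
\end{proof}

In the second range we linearize the supremum. Fix a bounded function $N(\cdot):\ZZ\to\NN$ with
$N(x)>L$ for all $x$; no constant below depends on it. For a bounded weight $w:\ZZ\to\CC$ put
$$
R[w]f(x)=\sum_{n\in\ZZ}k_x(n)w(n)f(x-n),
\qquad\text{where}\quad
k_x(n)=
\begin{cases}
	K(n)&\text{if }L<\abs{n}\le N(x),\\
	0&\text{otherwise.}
\end{cases}
$$
Then $R[w]$ is a bounded linear operator on $\ell^2(\ZZ)$, and it depends linearly on $w$. Because
$k_x$ varies slowly, a shift can be moved from $f$ to $w$ at little cost.

\begin{lemma}
	\label{lem:shift}
	For every $h\in\ZZ$
	$$
	\big\lVert R[w]\tau^h-R[\tau^hw]\big\rVert\lesssim\abs{h}L^{-1/2}\norm{w}_{\ell^\infty}.
	$$
\end{lemma}
\begin{proof}
	First let $h=1$. With $\delta_x(n)=k_x(n-1)-k_x(n)$ we have
	$$
	\big(R[w]\tau-R[\tau w]\big)f(x)=\sum_{\abs{n}\ge L}\delta_x(n)w(n-1)f(x-n).
	$$
	By \eqref{eq:K}, $\delta_x(n)=O(\abs{n}^{-1})$ at the four points $-N(x)$, $-L$, $L+1$,
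	$N(x)+1$, and $\delta_x(n)=O(n^{-2})$ elsewhere. Thus
	$\sum_nn^2\abs{\delta_x(n)}^2\lesssim1$, and the Cauchy--Schwarz inequality gives
	$$
	\big\lvert\big(R[w]\tau-R[\tau w]\big)f(x)\big\rvert^2
	\lesssim\norm{w}_{\ell^\infty}^2\sum_{\abs{n}\ge L}\frac{\abs{f(x-n)}^2}{n^2}.
	$$
	Summing over $x$ proves the case $h=1$. Apply this case to the weights $\tau^jw$. Since $\tau$
	is unitary, consecutive terms of the sequence $R[\tau^jw]\tau^{h-j}$, $j\in\ZZ$, differ in norm
	by $O(L^{-1/2}\norm{w}_{\ell^\infty})$. It remains to compare the terms $j=0$ and $j=h$.
\end{proof}

\begin{proposition}
	\label{prop:long}
	For every $A>0$
	$$
	\big\lVert\sup_{N>L}\abs{B_{s,N}f-B_{s,L}f}\big\rVert_{\ell^2}
	\lesssim s^{-A}\norm{f}_{\ell^2}.
	$$
\end{proposition}
\begin{proof}
	Let
	$$
	w_d=d\,\ind{d\ZZ},\qquad U_d=R[w_d],\qquad W=\sum_{d\in I_s}c_dU_d.
	$$
	Then $U_df(x)=V_{d,N(x)}f(x)-V_{d,L}f(x)$, so $\norm{U_d}\lesssim1$ by Lemma \ref{lem:CZ}.
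	Likewise $Wf(x)=B_{s,N(x)}f(x)-B_{s,L}f(x)$. By monotone convergence it is enough to prove
	$\norm{W}\lesssim s^{-A}$, uniformly in $N(\cdot)$.

	For $d,q\in I_s$ consider the average of shifts
	$$
	P_{d,q}=\frac1q\sum_{m=0}^{q-1}\tau^{dm}.
	$$
	Splitting $d\ZZ$ into cosets of $dq\ZZ$ gives $w_d=P_{d,q}w_{dq}$, and in the same way
	$w_q=P_{q,d}w_{dq}$. The two averages commute. Moreover,
	$P_{q,d}^*=\frac1d\sum_{m=0}^{d-1}\tau^{-qm}$ fixes every $q$-periodic function. Hence
	\begin{equation}
		\label{eq:weights}
		P_{q,d}\,w_d=P_{d,q}\,w_q,\qquad P_{q,d}^*\,w_q=w_q.
	\end{equation}
	Write $\approx$ between two operators whose difference has norm $O(2^{-s})$. In
	\eqref{eq:weights} the shifts $\tau^h$ have $\abs{h}\le2^{2s}$ and the weights are bounded by
	$2^s$, while $L^{-1/2}=2^{-4s}$. So Lemma \ref{lem:shift} yields
	$$
	U_dP_{q,d}\approx R[P_{q,d}w_d]=R[P_{d,q}w_q]\approx U_qP_{d,q},
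	\qquad
	U_qP_{q,d}^*\approx R[P_{q,d}^*w_q]=U_q.
	$$
	Using the adjoint of the second relation, and then the first relation, we obtain
	$$
	U_dU_q^*\approx U_dP_{q,d}U_q^*\approx U_qP_{d,q}U_q^*.
	$$
	On the right, $d$ appears only in the convolution operator $P_{d,q}$, which does not involve
	$N(\cdot)$. Multiply by $c_dc_q$ and sum over $d,q\in I_s$. In view of \eqref{eq:l1},
	$$
	\norm{W}^2=\norm{WW^*}
	\lesssim\sum_{q\in I_s}\abs{c_q}\,\norm{U_q}^2\,\Big\lVert\sum_{d\in I_s}c_dP_{d,q}\Big\rVert
	+s^22^{-s}.
	$$
	By \eqref{eq:pl} and Lemma \ref{lem:dav} with $g=1$,
	$$
	\Big\lVert\sum_{d\in I_s}c_dP_{d,q}\Big\rVert
	\le\frac1q\sum_{m=0}^{q-1}\sup_{\theta\in\RR}\Big\lvert\sum_{d\in I_s}c_d\,e(dm\theta)\Big\rvert
	\lesssim s^{-2A-1}.
	$$
	Therefore $\norm{W}^2\lesssim s^{-2A}+s^22^{-s}\lesssim s^{-2A}$.
\end{proof}

\subsection{$\ell^r$-theory}
Since $A$ is arbitrary, interpolation reaches every exponent.

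\begin{theorem}
	\label{thm:3}
	For $1<r<\infty$, $s\in\NN$ and $f\in\ell^r(\ZZ)$
	$$
	\big\lVert\sup_{N\in\NN}\abs{B_{s,N}f}\big\rVert_{\ell^r}\lesssim s^{-2}\norm{f}_{\ell^r}.
	$$
\end{theorem}
\begin{proof}
	By Propositions \ref{prop:short} and \ref{prop:long}, the sublinear operator
	$f\mapsto\sup_N\abs{B_{s,N}f}$ has norm $O(s^{-A})$ on $\ell^2(\ZZ)$ for every $A>0$. If
	$r\ne2$, choose $r_0\in(1,\infty)$ and $\alpha\in(0,1)$, depending only on $r$, with
	$1/r=\alpha/2+(1-\alpha)/r_0$. By Lemma \ref{lem:CZ} and \eqref{eq:l1}, the norm on
	$\ell^{r_0}(\ZZ)$ is $O(s)$. By the Marcinkiewicz theorem the norm on $\ell^r(\ZZ)$ is
	$O(s^{-A\alpha+1-\alpha})$, and we take $A=3/\alpha$.
\end{proof}

\subsection{Maximal function}
It remains to add up the blocks.

\begin{proof}[Proof of Theorem \ref{thm:2}]
	By \eqref{eq:dec} and Theorem \ref{thm:3},
	$$
	\big\lVert\sup_{N\in\NN}\abs{T_Nf}\big\rVert_{\ell^r}
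	\lesssim\Big(\sum_{s\in\NN}s^{-2}+\norm{\rho}_{\ell^1}\Big)\norm{f}_{\ell^r}
	\lesssim\norm{f}_{\ell^r}.
	$$
	The sequence $(n^{-1}\log n:n\in\NN)$ lies in $\ell^{r/(r-1)}$, so by H\"older's inequality the
	series defining $Tf(x)$ converges absolutely at every $x$. Thus $T_Nf(x)\to Tf(x)$ and
	$\abs{Tf}\le\sup_N\abs{T_Nf}$.
\end{proof}

\section{Dynamical systems}
\label{sec:4}
We now take $K(t)=1/(2t)$, which satisfies \eqref{eq:K}. Let $1<r<\infty$ and $f\in L^r(\nu)$. The
counterpart of $B_{s,N}$ on $X$ is
\begin{equation}
	\label{eq:B}
	\mathcal{B}_{s,N}f(x)=\sum_{1\le\abs{n}\le N}b_s(n)f(S^nx)
	=\frac12\sum_{d\in I_s}c_d\sum_{1\le\abs{m}\le N/d}\frac{f(S^{dm}x)}{m}.
\end{equation}
Calder\'on's transference argument \cite{cal} carries Theorem \ref{thm:3} over to these operators.

\begin{proposition}
	\label{prop:tr}
	For every $s\in\NN$
	$$
	\big\lVert\sup_{N\in\NN}\abs{\mathcal{B}_{s,N}f}\big\rVert_{L^r(\nu)}
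	\lesssim s^{-2}\norm{f}_{L^r(\nu)}.
	$$
\end{proposition}
\begin{proof}
	Fix $M\in\NN$. For $x\in X$ let $\phi_x(j)=f(S^{-j}x)$ if $\abs{j}\le2M$, and $\phi_x(j)=0$
	otherwise. Then $\mathcal{B}_{s,N}f(S^{-j}x)=B_{s,N}\phi_x(j)$ whenever $\abs{j}\le M$ and
	$N\le M$. By Theorem \ref{thm:3},
	$$
	\sum_{\abs{j}\le M}\max_{N\le M}\abs{\mathcal{B}_{s,N}f(S^{-j}x)}^r
	\lesssim s^{-2r}\sum_{\abs{j}\le2M}\abs{f(S^{-j}x)}^r.
	$$
	Integrate over $X$, divide by $2M+1$, and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
	As in \eqref{eq:dec},
	$$
	\frac12\mathcal{H}_Nf(x)
	=\sum_{s\in\NN}\mathcal{B}_{s,N}f(x)-\sum_{\abs{n}\le N}\rho(n)f(S^nx).
	$$
	By Proposition \ref{prop:tr} and the summability of $\rho$, the function
	$$
	\sum_{s\in\NN}\sup_{N\in\NN}\abs{\mathcal{B}_{s,N}f(x)}
	+\sum_{n\in\ZZ}\abs{\rho(n)}\abs{f(S^nx)}
	$$
	belongs to $L^r(\nu)$, so it is finite almost everywhere. At each point where it is finite, the
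	series over $n$ converges absolutely and the series over $s$ converges uniformly in $N$. For
	each fixed $s$, formula \eqref{eq:B} and Cotlar's theorem \eqref{eq:cotlar} for the finitely
	many transformations $S^d$, $d\in I_s$, show that $\mathcal{B}_{s,N}f$ converges almost
	everywhere as $N\to\infty$. Hence so does $\mathcal{H}_Nf$.
\end{proof}

The proof also identifies the limit. For almost every $x\in X$,
$$
\lim_{N\to\infty}\sum_{1\le\abs{n}\le N}\frac{\Lambda(\abs{n})}{n}f(S^nx)
=-\lim_{s\to\infty}\sum_{d=2}^{2^s}\frac{\mu(d)\log d}{d}\,H_{S^d}f(x).
$$

\appendix
\section{Boundedness of the maximal function for prime averages}
\label{apx:1}
This appendix is not needed for Theorems \ref{thm:1} and \ref{thm:2}. It shows that Theorem
\ref{thm:2} contains the theorem of Bourgain and Wierdl that
$$
\mathcal{M}f(x)=\sup_{N\in\NN}\frac1N\sum_{p\in\PP_N}\abs{f(x-p)}\log p
$$
is bounded on $\ell^r(\ZZ)$ for $1<r<\infty$. Let $K(t)=\frac13t^{i-1}$ for $t>0$ and $K(t)=0$ for
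$t<0$. This kernel satisfies \eqref{eq:K}. For $N<p\le2N$ we have
$\operatorname{Re}\,(p/N)^i\ge\cos(\log2)>0$. So for $f\ge0$
$$
\frac1N\sum_{p\in\PP_{2N}\setminus\PP_N}f(x-p)\log p\lesssim\abs{T_{2N}f(x)-T_Nf(x)}.
$$
Summing over dyadic ranges gives $\mathcal{M}f\lesssim\sup_N\abs{T_Nf}$, and Theorem \ref{thm:2}
applies.

\end{document}
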